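\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{bigtheo}{Theorem}
\renewcommand{\thebigtheo}{\Alph{bigtheo}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{obs}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\vp}{\varphi}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}

\title{\textbf{On the wave length of smooth periodic traveling waves\\
of the $b$-family and the critical periods of Loud's centers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the wave length $\lambda$ of the smooth periodic traveling waves of the
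$b$-family of Camassa-Holm equations as a function of the wave height $a$. For
$b=2$, Geyer and Villadelprat showed that $\lambda(a)$ is monotone or unimodal.
We prove that for every real $b$ it has at most two critical points, and that this
bound is attained for each $b\in(3,4)$. The wave length is the period function of a
reversible quadratic center, and we prove Chicone's conjectured bound of two
critical periods for all of Loud's centers with
$(D,F)\notin(-1,0)\times(0,\frac32]$. The tools are a Stieltjes representation of
the period function and a hyperbolic equation that it satisfies.
\end{abstract}

\section{Introduction and main results}

The $b$-family
\begin{equation}\label{bf}
 u_t+2\kappa u_x-u_{txx}+(b+1)uu_x=b\,u_xu_{xx}+uu_{xxx}
\end{equation}
contains the Camassa-Holm equation ($b=2$) and the Degasperis-Procesi equation
($b=3$). The profile of a traveling wave solution (TWS) $u=\vp(x-ct)$ satisfies
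\begin{equation}\label{ode}
 (\vp-c)\vp''+\tfrac{b-1}2(\vp')^2+r+(c-2\kappa)\vp-\tfrac{b+1}2\vp^2=0
\end{equation}
for some $r\in\R$. By a \emph{smooth periodic TWS} we mean a nonconstant smooth
periodic solution of \eqref{ode} that omits the singular value $c$, taken up to
translations. For $b>0$ the value $c$ is always omitted. Indeed,
$|\vp-c|^b(\vp-\vp''+2\kappa/b)$ is locally constant where $\vp\ne c$, and it would
have to vanish if $c$ were attained. The \emph{wave length} $\lambda$ is the minimal
period of $\vp$, and the \emph{wave height} is $a=\max\vp-\min\vp$.

Geyer and Villadelprat \cite{GV} proved that for $b=2$ the function $\lambda(a)$ is
increasing, decreasing, or has a single critical point which is a maximum. They also
found the values of $r$ that separate these cases. Geyer and Pelinovsky \cite{GP}
treated $b=3$, where the critical point marks a change in the Morse index of the
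wave. Both papers use a criterion from \cite{GaV} together with resultants, and so
depend on the first integral being algebraic. See \cite{EJ} for the stability problem
for other values of $b$.

Our first result covers all $b$. Put
\[
 \Pi(\de):=(5\de+6)(\de-b)+2b^2,\qquad
 r(\de):=2\kappa c+\frac{b-1}2c^2-\frac{(bc+2\kappa)^2}{2(b+1)}\Bigl(1-\frac1{\de^2}\Bigr).
\]
For $2\le b\le4$ we have $\Pi(1)<0<\Pi(b)$, and $\de_+$ denotes the root of $\Pi$ in $(1,b)$.

\begin{bigtheo}\label{A}
For any real $b,\kappa,c,r$, the smooth periodic TWS form at most two families, each
parametrized by the wave height. Along each family $\lambda'(a)$ has at most two
zeros, counted with multiplicities. If there are two distinct zeros, the first is a
maximum of $\lambda$ and the second a minimum. If $b\le1$, then $\lambda$ is increasing.

If $b>1$ there is at most one family. It exists exactly when $bc+2\kappa\ne0$ and
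$r=r(\de)$ for some $\de>1$, and then the following holds:
\begin{enumerate}[$(a)$]
\item If $\de\ge b$, then $\lambda$ is increasing.
\item If $2\le b\le3$, then $\lambda$ is decreasing for $\de\le\de_+$, and it has
 exactly one critical point, a maximum, for $\de_+<\de<b$.
\item If $b>3$ and $\Pi(\de)<0$, then $\lambda$ has exactly one critical point, a minimum.
\item If $3<b<4$ and $\de>\de_+$ is close enough to $\de_+$, then $\lambda$ has
 exactly two critical points.
\end{enumerate}
\end{bigtheo}

For $b=2$, parts $(a)$ and $(b)$ are the main theorem of \cite{GV}. Thus the
trichotomy found there persists up to $b=3$ and fails immediately afterwards.

Theorem~\ref{A} comes from a result on Loud's quadratic centers
\begin{equation}\label{loud}
 \dot x=-y+xy,\qquad \dot y=x+Dx^2+Fy^2 .
\end{equation}
Chicone \cite{Ch} conjectured that they have at most two critical periods. According
to \cite{LL}, this is the only unresolved case of his conjecture on quadratic
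centers. At most two critical periods bifurcate from the center \cite{CJ}. The same
is true at the outer boundary of the period annulus, for parameters outside
$\{-1\}\times[0,1]$ and $\{0\}\times[0,2]$, see \cite{MMV,MV}. The global results
that we know of concern either lines on which the first integral is algebraic, as in
\cite{GV,GP,Z}, or regions of monotonicity \cite{V,MaV}. In particular, Ma\~nosas and
Villadelprat \cite{MaV} proved that the period function is increasing, with no
critical periods, if $(D,F)\notin(-7,2)\times(0,4)$. We use their theorem for $F\le0$.

\begin{bigtheo}\label{B}
If $(D,F)\notin(-1,0)\times(0,\frac32]$, then the center at the origin of
\eqref{loud} is isochronous or has at most two critical periods, counted with
multiplicities.
\end{bigtheo}

This covers neighbourhoods of two of the three weak centers of order two found in
\cite{CJ}, and of both parameters of criticality two found in \cite{MV}. It also shows
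that the criticality is finite on $\{0\}\times(\frac32,2]$. We do not settle the
conjecture in the remaining rectangle, which plays no role for \eqref{bf}.

In Section~\ref{s2} we reduce both theorems to Theorem~\ref{main}, a statement about
one second order equation. That theorem is proved in Section~\ref{s3}.

\section{Smooth periodic TWS of the $b$-family}\label{s2}

From now on $n:=b-1$, $p:=b+1$ and $N:=bnp$. Consider
\begin{equation}\label{nf}
 ww''+\tfrac n2(w')^2+(w-1)-\tfrac{\de-1}2(w-1)^2=0,\qquad w>0 .
\end{equation}
This equation has the first integral
\[
 E=\tfrac12w^n(w')^2+V(w),\qquad
 V(w):=\int_1^w s^{n-1}\bigl((s-1)-\tfrac{\de-1}2(s-1)^2\bigr)ds,
\]
and a center at $w=1$. The period annulus is $0<E<E_*$, where $E_*$ is the smaller of
the suprema of $V$ on $(0,1)$ and on $(1,\infty)$. The period $T(E)$ is analytic in
$(E,\de,b)$ up to $E=0$, and $T(0)=2\pi$.

\begin{prop}\label{red}
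\begin{enumerate}[$(a)$]
\item The smooth periodic TWS form at most two families. On each of them $\lambda$ is
 a constant multiple of $T(E)$ for some $\de$, and $a$ is an analytic function of $E$
 with $da/dE>0$. If $b>-1$ there is at most one family, its parameter satisfies
 $\de>1$, and it exists exactly when $bc+2\kappa\neq0$ and $r=r(\de)$.
\item The period function of \eqref{loud} is $T$, with $b=2F-1$ and $\de=-1-2D$.
\end{enumerate}
\end{prop}

\begin{proof}
For $(a)$ we follow \cite{GV}. With $\omega=\vp-c$, equation \eqref{ode} reads
$\omega\omega''+\frac n2(\omega')^2+g(\omega)=0$, where
$g=\alpha+2\beta\omega-\frac p2\omega^2$, $\alpha=r-2\kappa c-\frac n2c^2$ and
$2\beta=-(bc+2\kappa)$. A first integral is
$\frac12|\omega|^n(\omega')^2+\int|\omega|^ng\,d\omega/\omega$. As $\deg g\le2$, each
periodic orbit lies in the annulus of a simple zero $\omega_0$ of $g$ with
$g'(\omega_0)/\omega_0>0$. Setting $\omega=\omega_0w$ and rescaling the independent
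variable gives \eqref{nf} with
\[
 \de=\frac{2\beta}{g'(\omega_0)}=1+\frac{p\,\omega_0}{g'(\omega_0)} .
\]
For $p>0$ the condition on $\omega_0$ therefore means $\de>1$, and
$g'(\omega_0)=\pm\sqrt{4\beta^2+2p\alpha}$ gives the last assertion. Finally
$a=|\omega_0|(w_+-w_-)$ with $V(w_\pm)=E$ and $\pm V'(w_\pm)>0$.
For $(b)$, substitute $w=1/(1-x)$ in \eqref{loud}.
\end{proof}

\begin{theo}\label{main}
Let $b>-1$ and exclude the isochrones $(\de,b)=(-1,1),(-1,-\frac12),(0,3)$. Zeros in
$(0,E_*)$ are counted with multiplicities.
\begin{enumerate}[$(a)$]
\item If $\de\ge\max(1,b)$, or if $\de\le-1$ and $b\ge1$, then $T'>0$.
\item If $1\le\de<b$, then $T'$ has at most two zeros, and it is negative between two
 distinct zeros.
\item If $|\de|<1$ and $b>2$, then $T'$ has at most two zeros.
\item If $\de\le-1$ and $b<1$, then $T'$ has at most one zero.
\item For $\de>1$, assertions $(b)$--$(d)$ of Theorem~\ref{A} hold with $T$ in place
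 of $\lambda$.
\end{enumerate}
\end{theo}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Apply Proposition~\ref{red}. The case $b\le-1$, that is $F\le0$, is covered by
\cite{MaV}. For $b>-1$, Theorem~\ref{A} follows from $(a)$, $(b)$ and $(e)$ above. The
conditions $D\le-1$, $D\ge0$ and $F>\frac32$ mean $\de\ge1$, $\de\le-1$ and $b>2$
respectively, so Theorem~\ref{B} follows from $(a)$--$(d)$.
\end{proof}

\section{Study of the period function}\label{s3}

If $N\ne0$, then
\begin{equation}\label{Vq}
 V=\frac{b+\de}N-\frac12w^nq(w),\qquad
 q:=\frac{\de-1}{p}w^2-\frac{2\de}bw+\frac{\de+1}{n},
\end{equation}
and the orbits are $(w')^2=q-hw^{-n}$ with $h=2(b+\de)/N-2E$.

\subsection{A Stieltjes representation}

In this subsection either $b>\frac32$ and $1\le\de<b$, or $b>2$ and $|\de|<1$.
After rescaling $w$, $h$ and the independent variable by positive constants,
$q=(1-w)(1-\eps w)$, where $\eps<1$ has the sign of $\de-1$. Put $v=w^nq$. Then $h$
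decreases from $h_0=\max_{[0,1]}v$ at the center to $0$ at the outer boundary, and
$f(h):=-dT/dh$ is a positive multiple of $T'(E)$.

As in Petrov's method \cite{P}, we bound the zeros of $f$ through its behaviour on a
cut. We use the following case of the variation diminishing property, see \cite{Kar}.

\begin{lem}\label{desc}
Let $\varrho$ be nonzero almost everywhere, with $j$ sign changes. Let $\theta>0$ and
suppose that $f(h)=\int_\R(e^\xi+h)^{-\theta}\varrho(\xi)\,d\xi$ converges absolutely.
Then $f$ has at most $j$ zeros in $(0,\infty)$, counted with multiplicities. If it
has $j$, then beyond the last one it has the sign of $\varrho$ near $+\infty$.
\end{lem}

\begin{proof}
If $\varrho$ changes sign at $\xi_1$, the derivative of $(e^{\xi_1}+h)^\theta f$ is a
positive multiple of $\int(e^\xi+h)^{-\theta-1}(e^\xi-e^{\xi_1})\varrho\,d\xi$. Use
induction on $j$ and Rolle's theorem.
\end{proof}

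Let $\mu=\log v$ on $\Im w>0$, with the branch that is real on $(0,1)$. Since
$\Im\mu'<0$, this map is univalent. Its boundary values show that the image is
\[
 -2\pi<\Im\mu<n\pi\ \ (\eps>0),\qquad -\pi<\Im\mu<n\pi\ \ (\eps=0),\qquad
 -\pi<\Im\mu<(n+1)\pi\ \ (\eps<0),
\]
with horizontal slits from $-\infty$ to the critical values removed. One slit is
$(-\infty,\log h_0]$. For $\eps<0$ there is a second one at height $n\pi$. For
$\eps>0$ there is a second one at height $-\pi$, with tip $\xi_2-i\pi$, say. For
$\eps\ge0$ the line $\Im\mu=n\pi$ corresponds to $w<0$, and the inverse map extends
by reflection to $\Im\mu<2n\pi$. By our assumptions on $b$, the function
$\tau=\int_0^wq^{-1/2}dw$ is therefore holomorphic in $\mu$ on
$\Sigma=\{|\Im\mu|<\pi\}\setminus(-\infty,\log h_0]$ and across the upper edge of $\Sigma$.

\begin{lem}\label{rep}
With $\varrho(\xi):=\Re\bigl(\tau'(\xi+i\pi)-\tau'(\xi-i\pi)\bigr)$ we have
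\[
 f(h)=\int_\R\frac{e^{\xi/2}\varrho(\xi)}{(e^\xi+h)^{3/2}}\,d\xi .
\]
The lower edge contributes to $\varrho$ only if $\eps>0$ and $\xi>\xi_2$.
\end{lem}

\begin{proof}
Apply Cauchy's theorem on $\Sigma$ to $\bigl((1-he^{-\mu})^{-1/2}-1\bigr)d\tau$. The
singularities on the boundary are of inverse square root type. The ends do not
contribute, because $\tau'$ decays exponentially at $-\infty$ and is
$O(e^{\Re\mu/3})$ at $+\infty$. The two sides of the slit correspond to $0<w<1$, where
$d\tau$ is real, and $(1-h/v)^{-1/2}$ is imaginary for $v<h$. Taking real parts,
\[
 \tfrac12T-\tau|_{w=1}=\int_\R\bigl((1+he^{-\xi})^{-1/2}-1\bigr)\varrho\,d\xi ,
\]
and we differentiate in $h$. On the part of the lower edge excluded in the statement,
$w$ is real and $q<0$, so $d\tau$ is imaginary.
\end{proof}

To study the sign of $\varrho$ for $\eps\ne0$, put $\ga=\frac{1+\eps}{1-\eps}$ and
$z=\ga-(\ga-1)w$. This sends the roots of $q$ to $\pm1$. Replacing $z$ by $\bar z$ if
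necessary, write $z=\cosh\zeta$ with $\Re\zeta\ge0$ and $0\le\Im\zeta\le\pi$. Then
$\Re\tau$ is a decreasing affine function of $\Re\zeta$ if $\ga>1$ (that is, $\eps>0$),
and of $\Im\zeta$ if $|\ga|<1$ (that is, $\eps<0$). Let
\[
 M=n\log(z-\ga)+\log(z-1)+\log(z+1),
\]
with arguments in $[0,\pi]$. The upper edge of $\Sigma$ becomes a curve $L$ from $\ga$
to $\infty$. On it $\Im M=|n-1|\pi$ if $\ga>1$, and $\Im M=2\pi$ if $|\ga|<1$. For
$\ga>1$, the part $\xi>\xi_2$ of the lower edge becomes a curve $R$ on which
$\Im M=(n+1)\pi$.

We parametrize both curves by $\sigma=\Re M=\xi+\text{const}$ and denote $d/d\sigma$ by
a dot. Thus $\dot\zeta=1/\Lambda$, where $\Lambda=n\sinh\zeta/(z-\ga)+2\coth\zeta$. In
the coordinates $A=\cosh\Re\zeta$ and $B=\cos\Im\zeta$ we have
$|z-\ga|^2=A^2+B^2-2\ga AB+\ga^2-1$ and
\[
 \Lambda=\sqrt{A^2-1}\;C(A,B)+i\sqrt{1-B^2}\;C(B,A),\qquad
 C(P,Q):=\frac{n(P-\ga Q)}{|z-\ga|^2}+\frac{2P}{P^2-Q^2}.
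\]
So $\dot A$ has the sign of $C(A,B)$, and off the real axis $\dot B$ has the sign of
$C(B,A)$. The contribution of $L$ to $\varrho$ has the sign of $-\dot A$ if $\ga>1$,
and of $\dot B$ if $|\ga|<1$.

\begin{lem}\label{chase}
The following holds along $L$:
\begin{enumerate}[$(a)$]
\item Let $\ga>1$. If $\frac23\le n\le2$, then $\dot A>0$. Otherwise $\dot A$ is
 initially negative and changes sign at most once.
\item Let $|\ga|<1$ and $(\ga,n)\ne(0,2)$. Then $\dot B$ has isolated zeros and changes
 sign at most twice.
\end{enumerate}
\end{lem}

\begin{proof}
In case $(a)$ let $\vartheta=\pi-\arg(z-\ga)$ and $\vartheta_0=\min(1,2n-1)\pi/n$. On $L$,
\begin{equation}\label{angle}
 n\vartheta=n\vartheta_0+\arg(z-1)+\arg(z+1),
\end{equation}
so $\vartheta\ge\vartheta_0$, with equality at the starting point. If $\dot A\le0$,
then $\ga B>A$, whence $\Re z=AB<\ga$ and $\vartheta<\pi/2$. This is impossible for
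$\frac23\le n\le2$, because then $\vartheta_0\ge\pi/2$. For the other values of $n$ we
have $\vartheta_0<\pi/2$, so $\dot A<0$ initially. At each zero of $\dot A$ we have
$B>0$ and $\dot B<0$.

In case $(b)$ we have $\dot A>0$ everywhere. We claim that all zeros of $\dot B$ lie on
one arc of $L$ on which $B\ne0$. By the symmetry $(z,\ga)\mapsto(-\bar z,-\ga)$ we may
assume $\ga\le0$. Suppose that $L$ meets $B=0$. The sum $\arg(z-1)+\arg(z+1)$ equals
$\pi$ both there and at the starting point, so $\arg(z-\ga)$ has the same value at
both. For $\ga=0$ this would force $n=2$. For $\ga<0$ it shows that $L$ starts at an
angle less than $\pi/2$, so that $B>\ga A$ initially. While $\ga A<B\le0$ we have
$\dot B>0$, and $B-\ga A$ increases. Hence $\dot B>0$ until $L$ enters $B>0$, and $L$
cannot return. This proves the claim. Using the symmetry again, we may assume $B>0$ on
the arc, with $\ga$ of either sign.

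Now put $(P,Q)=(A,B)$ in case $(a)$ and $(P,Q)=(B,A)$ in case $(b)$, and let
\[
 s=Q/P,\qquad \Xi=2(1-\ga^2)/P^2,\qquad \Phi(s)=n(1-\ga s)(1-s^2)+2(1-2\ga s+s^2).
\]
Since $|z-\ga|^2(P^2-Q^2)C(P,Q)=P^3(\Phi-\Xi)$, in both cases $\dot\Xi$ has the sign of
$\Phi-\Xi$. At the zeros of $\dot P$ we have $s>0$, with $\dot s<0$ in case $(a)$ and
$\dot s>0$ in case $(b)$. Moreover
\[
 \Phi'(s)=3n\ga s^2+2(2-n)s-(n+4)\ga
\]
has at most one positive zero, which is simple. In particular $\Phi$ is not constant,
so the zeros of the analytic function $\dot P$ are isolated.

Let $\sigma'<\sigma''$ be consecutive zeros, with $\Phi>\Xi$ between them, say. On
$(\sigma',\sigma'']$ we have $\Phi(s)\ge\Xi>\Xi(\sigma')=\Phi(s(\sigma'))$, so $s$ does
not return to the value $s(\sigma')$. The same holds if $\Phi<\Xi$. Hence the values
of $s$ at successive zeros are strictly decreasing in case $(a)$ and strictly
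increasing in case $(b)$.

At a zero, the derivative of $\Phi-\Xi$ is $\Phi'(s)\dot s$. Three consecutive sign
changes would thus give weakly alternating signs of $\Phi'$ at three ordered positive
points, which is impossible. This proves $(b)$. In case $(a)$, $\Phi'\le0$ at the
first sign change. So $\Phi'<0$ at all later zeros, and $\dot A$ cannot become negative
again.
\end{proof}

The next lemma compares the two edges. We let $\ga$ vary and use equations for slit
maps of the type found in \cite{GT}.

\begin{lem}\label{two}
If $\eps>0$, then $\varrho(\xi)>0$ for $\xi>\xi_2$.
\end{lem}

\begin{proof}
The critical points of $M$ are the roots $z_1\in(1,\ga)$ and $z_2\in(-1,0)$ of
$pz^2-2\ga z-n$. Put $\sigma_j(\ga)=\Re M(z_j)$ and $g_j=\sinh\zeta/(z-z_j)$. For
$\sigma>\sigma_2$ let $z_L\in L$ and $z_R\in R$ be the points with parameter $\sigma$, and set
\[
 X=\Re\bigl(g_2(z_R)-g_2(z_L)\bigr),\qquad Y=\Re\bigl(g_1(z_L)-g_1(z_R)\bigr).
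\]
We have $p(z_1-z_2)\dot\zeta=(\ga-z_2)g_2-(\ga-z_1)g_1$. So $\varrho$ is a positive
multiple of $(\ga-z_2)X+(\ga-z_1)Y$, and it suffices to prove $X,Y>0$.

Note that $\sigma_j'=n/(\ga-z_j)$, so $\sigma_1'>\sigma_2'>0$. Let
$D_j=\pa_\ga+\sigma_j'\pa_\sigma$ and $\{j,k\}=\{1,2\}$. Implicit differentiation gives
$D_j\zeta=\sigma_j'g_k/p$ and $z_j'=\sigma_j'(z_j^2-1)/\bigl(p(z_j-z_k)\bigr)$. It follows that
$D_jg_j=-\omega_j(g_j-g_k)$, where
$\omega_j=\sigma_j'(1-z_1z_2)/\bigl(p(z_1-z_2)^2\bigr)>0$. Hence
\begin{equation}\label{loew}
 D_1Y=-\omega_1(X+Y),\qquad D_2X=-\omega_2(X+Y).
\end{equation}
Fix $(\sigma_0,\ga_0)$ with $\sigma_0>\sigma_2(\ga_0)$. The set
\[
 \Delta=\{\ga\ge\ga_0,\ \ \sigma_2(\ga)-\sigma_2(\ga_0)\le\sigma-\sigma_0\le\sigma_1(\ga)-\sigma_1(\ga_0)\}
\]
is forward invariant under $D_1$ and $D_2$. We claim that $\liminf X\ge0$ and
$\liminf Y>0$ as $\ga\to\infty$ in $\Delta$. Granting this, $X+Y>0$ on
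$\Delta\cap\{\ga>\ga_1\}$ for large $\ga_1$. Whenever this holds, \eqref{loew} gives
$X,Y>0$ on $\Delta\cap\{\ga\ge\ga_1\}$. By compactness we can then lower $\ga_1$ to
$\ga_0$, and the lemma follows.

To prove the claim, note that $z_1/\ga\to\alpha:=2/p$, $z_2\to0$,
$\sigma_1=p\log\ga+O(1)$ and $\sigma_2=n\log\ga+o(1)$. Along a subsequence of any given
sequence, $z_L/\ga\to\eta_L$ and $z_R/\ga\to\eta_R$, and $|\eta|^2|1-\eta|^n$ has the
same value $\nu\ge0$ at both limits. On $R$ we have $\arg(z-1)+\arg(z+1)>\pi$, so
$\Re\eta_R\le0$. By \eqref{angle}, $\eta_L\notin(-\infty,1)$.

Therefore $g_2(z_L)\to1$. If $z_R\to\infty$, then $g_2(z_R)\to1$ as well. If $z_R$
converges, then $z_R^2-1$ tends to a real number less than $-1$. So $z_R\to iy$ with
$y>0$, and $g_2(z_R)\to\sqrt{1+y^2}/y>1$. This proves the claim for $X$. Next,
\[
 Y\to Y_\infty=\Re\Bigl(\frac{\eta_L}{\eta_L-\alpha}-\frac{\eta_R}{\eta_R-\alpha}\Bigr),
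\]
which is positive if $\Re\eta_L>\alpha$. That is the case if $\nu=0$, since then
$\eta_L=1$. It is also the case if $n\le1$. Indeed, by \eqref{angle} either
$\vartheta\ge\pi/2$, or $\Re\eta_L/(1-\Re\eta_L)=\tan\vartheta/\tan\arg\eta_L>2/n$.

Finally let $n>1$ and $\nu>0$. Both $\eta_1=\eta_L$ and $\eta_2=\bar\eta_R$ are nonreal
solutions of $2\log\eta+n\log(1-\eta)=\log\nu-i\pi$, and they depend analytically on
$\nu$. So there is $s$ such that
\[
 \log\eta_1-\log\eta_2=2(1-\alpha)s,\qquad \log(1-\eta_1)-\log(1-\eta_2)=-2\alpha s .
\]
Here $0<\Im s<\pi$, as $2\Im s$ is the sum of the base angles of two triangles with
base $[0,1]$. Also $\Re s>0$, since this holds for small $\nu$ and $\Re s=0$ would give
$\eta_L=\eta_R$. Solving for $\eta_2$, we find
\[
 \eta_2=e^{-(1-\alpha)s}\,\frac{\sinh\alpha s}{\sinh s},\qquad
 1-\eta_2=e^{\alpha s}\,\frac{\sinh(1-\alpha)s}{\sinh s}.
\]
Thus $d\log\nu=p\,\Theta\,ds$, where
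$\Theta=\alpha^2\coth\alpha s+(1-\alpha)^2\coth(1-\alpha)s-\coth s$. Since
$\eta/(\eta-\alpha)=p\,d\log(1-\eta)/d\log\nu$, we get $Y_\infty=-2\alpha\Re(1/\Theta)$.

On the half-strip $\Re s>0$, $|\Im s|<\pi$, the function $\Re\Theta$ is harmonic and
bounded above. It vanishes on the vertical side. It is negative at $s=x\pm i\pi$,
because $\Re(\theta\coth\theta s)\le\theta\coth\theta x<\coth x$ for $0<\theta<1$.
Hence $\Re\Theta<0$ and $Y_\infty>0$.
\end{proof}

\begin{prop}\label{big}
Part $(c)$ of Theorem~\ref{main} holds, and part $(b)$ holds for $b>\frac32$.
\end{prop}

\begin{proof}
We apply Lemmas~\ref{desc} and \ref{rep}. For $\eps<0$ use Lemma~\ref{chase}$(b)$, whose
excluded case is $(\de,b)=(0,3)$. For $\eps>0$, Lemmas~\ref{chase}$(a)$ and \ref{two}
show that the signs of $\varrho$ form a subsequence of $+,-,+$. For $\eps=0$, letting
$\eps\downarrow0$ in Lemma~\ref{chase}$(a)$ shows that $\varrho$ changes sign at most
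once. In this case $\varrho$ is analytic, and it is not identically zero because
$\Re\tau=2-2\Re\sqrt{1-w}$ is unbounded on the upper edge.
\end{proof}

\subsection{A hyperbolic equation for the period}

We return to the variables of \eqref{nf}. Put $U(t,\de)=T(E)/2\pi$, where
$E=(b+\de)(1-e^{-2Nt})/N$, understood as $2(b+\de)t$ if $N=0$. Define
\[
 \Omega=(\de^2-1)(\de^2-b^2),\qquad m=\Omega'+\de^2-b^2,\qquad k=\tfrac14(5\de^2+4\de-b^2).
\]

\begin{lem}\label{pde}
We have $\mathcal LU=0$, where $\mathcal L:=\pa_t\pa_\de-\Omega\,\pa_\de^2-m\,\pa_\de-k$.
\end{lem}

\begin{proof}
Write $T=\oint W^{-1/2}dw$ with $W=2w^{-n}(E-V)$, along a complex contour around the
two turning points. Put $x=w-1$. Then $W$ is affine in $\de$, and \eqref{Vq} gives
\begin{gather*}
 (b+\de)W_\de=W+x^2,\qquad wW_w=-nW-2x+(\de-1)x^2,\\
 W_t=2(b+\de)(2-2nx+bnx^2)-2N(W+x^2).
\end{gather*}
Comparing the coefficients of $W^{-5/2}$, $W^{-3/2}$ and $W^{-1/2}$, we obtain
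\[
 \mathcal L\,W^{-1/2}=\pa_w\Bigl[wx\Bigl(1+\frac{\de+1-2b}2\,x\Bigr)W^{-3/2}
 -\frac{2\de+b+1}2\,wW^{-1/2}\Bigr].
\]
The case $N(b+\de)=0$ follows by continuity.
\end{proof}

The functions $u_j=\pa_t^jU(0,\cdot)$ satisfy $u_0=1$, $u_{j+1}(-b)=0$ and
$u_{j+1}'=\Omega u_j''+mu_j'+ku_j$. Hence $u_1'=k$ and
\begin{equation}\label{u12}
\begin{split}
 u_1&=\tfrac1{12}(b+\de)\Pi(\de),\\
 u_2&=\tfrac12u_1^2+\Omega k+\tfrac14(\de+1)(\de^2-b^2)^2
     =\tfrac12u_1^2+\tfrac14\de(\de+1)(\de^2-b^2)(5\de^2-b^2-4).
\end{split}
\end{equation}

Next we describe the domain of $U$. Let $b>0$. For $-b\le\de\le\max(1,b)$ the function
$U$ is defined for all $t\ge0$, and for $\de\ge\min(1,b)$ these values cover the whole
annulus. For $\de>\max(1,b)$ the annulus is bounded by a loop at the saddle
$w_s=\frac{\de+1}{\de-1}$, and it corresponds to $0<t<t_*(\de)$. By \eqref{Vq},
$e^{-2Nt_*}=\frac{\de-b}{\de+b}w_s^b$. Hence $t_*'=-1/\Omega$, also for $N=0$ by
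continuity. For $|b|<1$ the same description holds for $U(-t,-\de)$ on $\de\ge1$. In
all these cases the outer boundary is a characteristic $d\de/dt=-\Omega$.

\begin{lem}\label{mp}
Let $I$ be $[\de_0,\de_1]$ or $[\de_0,\infty)$, where $\Omega$ vanishes at the finite
endpoints. On the part of one of these domains over $I$, let
\[
 R_t-\Omega R_\de=k_0R+k_1S,\qquad S_\de=k_2R,
\]
where the $k_i$ are continuous functions of $\de$, $k_1\ge0$, and $k_2>0$ inside $I$.
If $R(0,\cdot)>0$ and $S(\cdot,\de_0)\ge0$, then $S>0$ for $\de>\de_0$.
\end{lem}

\begin{proof}
It suffices to prove $R>0$. Follow the characteristic through a given point back to
$t=0$. The compact region between it and $\de=\de_0$ contains the backward
characteristics of all its points. Up to the first time at which $R$ vanishes in this
region, we have $R,S\ge0$. So $dR/dt\ge k_0R$ along characteristics, and $R$ cannot vanish.
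\end{proof}

If $\mathcal LY=0$ and $k\ge0$ on $I$, the lemma applies to $(R,S)=(Y_\de,Y)$. As
$\Omega$ is even, it applies in the same way to $Y(-t,-\de)$ if $k\ge0$ on $-I$.

\begin{prop}\label{mono}
Part $(a)$ of Theorem~\ref{main} holds.
\end{prop}

\begin{proof}
Let $b>0$. Put $R=(\de-1)U_\de+\frac12U$ and $S=U_t-(\de+1)(\de^2-b^2)R$.
Lemma~\ref{pde} gives $S_\de=\frac12(b^2-\de^2)R$, and then
$R_t-\Omega R_\de=k_0R+\frac12S$ with a polynomial $k_0$. Since $R(0,\cdot)=\frac12$ and
$S(\cdot,-b)=0$, Lemma~\ref{mp} on $[-b,b]$ gives $U_t(t,b)=S(t,b)>0$. On $[b,\infty)$
we have $U_{t\de}(0,\cdot)=k>0$. A second application, to $Y=U_t$, gives $U_t>0$ there.

For the other cases we use Schaaf's criterion \cite{S}, as in \cite{V}. It gives $T'>0$
for a potential center if $5(V''')^2>3V''V''''$ wherever $V''>0$, and $V'V'''<0$
wherever $V''=0$. We use the parameters $D,F$ of Proposition~\ref{red}$(b)$. Equation
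\eqref{nf} is a potential system in the variable $w^F/F$. Put $u=1/w$,
$Q=(1-u)(1+D-Du)$, $y_1=(1-F)(1+2D)u$ and $y_2=(F-2)Du^2$. The derivatives of $V$ in
the new variable are
\begin{gather*}
 V'=u^{-F}Q,\qquad V''=FQ-uQ_u=F(1+D)+y_1+y_2,\\
 V'''=-u^F(y_1+2y_2),\qquad V''''=u^{2F}\bigl((F+1)y_1+2(F+2)y_2\bigr).
\end{gather*}

Let $D\le-1$ and $0<F\le\frac12$. Where $V''\ge0$ we have $0<-y_1\le y_2$. So $V'''<0$ and
\[
 u^{-2F}\bigl(5(V''')^2-3V''V''''\bigr)\ge(2-3F)y_1^2+(5-9F)y_1y_2+(8-6F)y_2^2>0 .
\]
Since $V''/u$ increases with $u$, a zero of $V''$ has $u<1$, where $V'>0$.

Let $D\ge0$ and $F\ge1$, with $(D,F)\ne(0,1)$. In the annulus $Q_u\ge0$ implies $Q<0$,
so $V''\ge0$ implies $Q_u<0$. There $u^{-F}V'''=2Du^2-(F-1)uQ_u>0$ and
$u^{-2F}V''''=(F^2-1)uQ_u-6Du^2<0$. At a zero of $V''$ we have $FQ=uQ_u<0$, so $V'<0$.
\end{proof}

\subsection{The lines $\de=\pm1$}

The remaining applications of Lemma~\ref{mp} need boundary data on $\de=\pm1$. After
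rescaling, the orbits are as in the following table, with $h>0$ proportional to
$e^{-2Nt}$. The table also defines $x$, $\beta$ and $\nu$.
\[
\begin{array}{l|l|l|c|c}
 &(w')^2&x&\beta&\nu\\ \hline
 \de=1,\ b>1&1-w-hw^{-n}&2bp\,t&1&1/n\\
 \de=-1,\ 0<b<1&w(1-w)-hw^{-n}&2np\,t&1/2&1/b\\
 \de=-1,\ -1<b<0&hw^{-n}-w(1+w)&2np\,t&1/2&p/|b|
\end{array}
\]
In each case the annulus is $0<x<\infty$. Integrate $T$ against $h^{s-1}$, or against
$h^{-s-1}$ in the last case, and exchange the integrals. Two Beta integrals give, up
to constants,
\[
 \frac{\Gamma(s)\Gamma(ns+1)}{\Gamma(bs+\frac32)},\qquad
 \frac{\Gamma(s)\Gamma(bs+\frac12)}{\Gamma(ps+1)},\qquad
 \frac{\Gamma(ps)\Gamma(|b|s+\frac12)}{\Gamma(s+1)},
\]
respectively. Thus in all three cases
\[
 G(z):=z\int_0^\infty e^{-zx}U\,dx
 =C_1C_2^z\,\frac{\Gamma(z+\beta)\Gamma(\nu z+1)}{\Gamma((\nu+1)z+\beta+\frac12)} .
\]
The constants are fixed by $G(+\infty)=1$, and in particular
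$C_2=(\nu+1)^{\nu+1}/\nu^\nu$. By Binet's formula, $\log G$ is the Laplace transform of
\[
 \ell(x)=\frac1x\Bigl(\frac{e^{-\beta x}}{1-e^{-x}}+\frac1{e^{x/\nu}-1}
 -\frac{e^{-(\beta+1/2)x/(\nu+1)}}{1-e^{-x/(\nu+1)}}\Bigr),
\]
which is smooth and integrable on $[0,\infty)$. Hence
$Z:=U_x=\sum_{j\ge1}\ell^{*j}/j!$, where $*$ denotes convolution. Below, $\pa=d/dx$,
$l=e^x/(1+e^x)^2$ is the logistic density on $\R$, and
\[
 f_\theta=\theta^{-2}\sum_{j\ge1}je^{-jx/\theta},\qquad
 g_\theta=\theta^{-2}\sum_{j\ge1}(j+\tfrac12)e^{-(j+1/2)x/\theta}.
\]
We have $\pa_\theta f_\theta=\theta^{-3}\psi_0(x/\theta)$, where
$\psi_0=\pa^2\frac{x}{e^x-1}=l*l>0$.

\begin{lem}\label{plus}
If $\de=1$ and $1<b\le\frac32$, then $Y:=(\pa+\frac23)(\pa+1)Z>0$.
\end{lem}

\begin{proof}
Here $\nu\ge2$. For $\nu=2$ the multiplication formula gives
$G=\Gamma(z+1)^2/\bigl(\Gamma(z+\frac56)\Gamma(z+\frac76)\bigr)$. So
$U={}_2F_1(\frac16,-\frac16;1;y)$ with $y=1-e^{-x}$. Write
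${}_2F_1(\frac56,\frac76;3;y)=\sum a_jy^j$. Euler's transformation gives
\[
 (\pa+1)Z=-\tfrac{35}{2592}\,e^{-x}\sum a_jy^j,\qquad\text{so}\qquad
 Y=\tfrac{35}{2592}\,e^{-x}\sum\frac{48j+1}{36(j+3)}\,a_jy^j>0 .
\]
Now let $\chi=\pa_\nu\ell=f_\nu-g_{\nu+1}$. From $\pa_\nu Z=\chi+\chi*Z$ we get
\[
 \pa_\nu Y=\chi*Y+J,\qquad J=(\pa+\tfrac23)(\pa+1)\chi+Z(0)(\pa+\tfrac53)\chi+Z'(0)\chi .
\]
By Picard iteration in $\nu$, it suffices to show $\chi\ge0$ and $J\ge0$.

Let $\mathcal K$ be the cone of functions $\psi$ for which $\psi$,
$\psi^{[1]}=(\pa+\frac12)\psi$ and $\psi^{[2]}=(\pa+1)\psi^{[1]}$ are nonnegative on
$(0,\infty)$. It is invariant under $\psi(x)\mapsto\psi(\theta x)$ for $0<\theta\le1$.
By \eqref{u12}, $Z(0)=(2b^2-11b+11)/(24b)\ge-\frac1{36}$ and $Z'(0)>0$. So
$\chi\in\mathcal K$ implies
$J\ge\chi^{[2]}+\frac5{36}\chi^{[1]}+\frac{11}{216}\chi\ge0$.

Put $\nu_0=\frac23(\nu+1)\in[2,\nu]$ and $\psi_1=f_2-g_3$. Then
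\[
 \chi(x)=\int_{\nu_0}^\nu\theta^{-3}\psi_0(x/\theta)\,d\theta
 +\frac4{\nu_0^2}\,\psi_1(2x/\nu_0).
\]
Since $(\pa+1)l\ge0$ on $\R$, we have $(\pa+1)^j\psi_0\ge0$ for $j\le2$. Hence
$\psi_0(x/2)\in\mathcal K$. Next, $\psi_1(0)=\frac{13}{432}$ and
$\psi_1'(0)=-\frac4{432}$, so $\psi_1\in\mathcal K$ as soon as $\psi_1^{[2]}\ge0$.
Summing the series,
\[
 \psi_1^{[2]}=6e^{-x/2}\left(\frac1{(4\sinh\frac x4)^4}
 -\frac{1-\frac56\sinh^2\frac x6}{(6\sinh\frac x6)^4}\right).
\]
As $\log\frac{\sinh y}y-\frac{y^2}6$ decreases for $y>0$,
\[
 \Bigl(\frac{6\sinh(x/6)}{4\sinh(x/4)}\Bigr)^4\ge e^{-5x^2/216}
 \ge1-\frac{5x^2}{216}\ge1-\frac56\sinh^2\frac x6 .
\]
Thus $\psi_1\in\mathcal K$, and so $\chi\in\mathcal K$.
\end{proof}

\begin{lem}\label{minus}
Let $\de=-1$. If $-1<b<-\frac12$, then $Z>0$. If $b=-\frac12$, then $Z=0$. If
$-\frac12<b<1$, then $Z<0$ and $Z'\ge0$.
\end{lem}

\begin{proof}
We have $\ell=0$ for $\nu=1$, and $\pa_\nu\ell=f_\nu-f_{\nu+1}<0$. This settles
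$b\le-\frac12$. Let $\nu>1$. For $\alpha_1,\alpha_2>0$, $\alpha=\alpha_1+\alpha_2$ and
$\Re z\ge0$, Kanter's representation of the stable laws \cite{K} gives
\[
 K_{\alpha_1,\alpha_2}(z):=\frac{\Gamma(1+\alpha z)}{\Gamma(1+\alpha_1z)\Gamma(1+\alpha_2z)}
 \Bigl(\frac{\alpha_1^{\alpha_1}\alpha_2^{\alpha_2}}{\alpha^\alpha}\Bigr)^z
 =\frac1\pi\int_0^\pi e^{-zH(\phi)}d\phi,
\]
where $H=\sum_j\alpha_j\log\bigl(\sinc(\alpha_j\phi/\alpha)/\sinc\phi\bigr)$ and
$\sinc\phi=\sin\phi/\phi$. The Taylor coefficients of $H$ are nonnegative, so $H$ is
increasing and convex. Hence $K_{\alpha_1,\alpha_2}$ is the Laplace transform of a
decreasing density on $(0,\infty)$.

The reflection formula gives
$G(z)G(-z)=\sin\pi(\nu+1)z/(2\cos\pi z\sin\pi\nu z)$. Together with the duplication
formula, this yields for $z\in i\R$ and some $C>0$
\[
 \frac1{G(-z)}-G(z)=G(z)\frac{\sin\pi(\nu-1)z}{\sin\pi(\nu+1)z}
 =C\,\Gamma(1+2z)\Gamma(1-2z)\,K_{1,\nu-1}(z)\,K_{2,\nu-1}(-z).
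\]
The product of the last two factors is the two-sided Laplace transform of a density
that increases for $x<0$ and decreases for $x>0$. The factor
$\Gamma(1+2z)\Gamma(1-2z)$ is the transform of the log-concave density
$\frac12l(x/2)$. Convolution with a log-concave density preserves unimodality \cite{I}.
So the right-hand side is the transform of a smooth positive unimodal function $\Psi$.

Since $1/G(-z)-1$ is the transform of an integrable function supported in $x\le0$, we
have $Z=-\Psi$ for $x\ge0$. By \eqref{u12}, $u_2(-1)=\frac12u_1(-1)^2>0$, so
$\Psi'(0)<0$. Therefore $\Psi$ is nonincreasing on $[0,\infty)$.

For $b=0$ we get $Z\le0\le Z'$ by continuity. Then $Z<0$, because $Z$ is analytic and
$Z(0)<0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

By Propositions~\ref{big} and \ref{mono}, it remains to prove $(b)$ for
$b\le\frac32$, and parts $(d)$ and $(e)$.

\begin{proof}[Proof of $(b)$ for $1<b\le\frac32$]
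Let $c_1=\frac43bp$, $c_2=2bp$ and $Y=(\pa_t+c_1)(\pa_t+c_2)U_t$. Then $\mathcal LY=0$
and $k>0$ on $[1,b]$, and $Y(\cdot,1)>0$ by Lemma~\ref{plus}. We show below that
$Y_\de(0,\cdot)>0$ on $[1,b]$. Lemma~\ref{mp} then gives $Y>0$. So the derivative of
$e^{c_1t}U_t$ has at most one zero, which is simple and where it passes from negative
to positive. This proves the assertion.

Put $d=b^2-\de^2$ and $e=\de^2-1$, so that $d,e\ge0$, $d+e\le\frac54$ and $\Omega=-de$.
The function $\varkappa=k'/k$ satisfies $0<\varkappa\le\varkappa(1)<2.1$ and
$\varkappa'\ge-\varkappa^2$. Let
\[
 \rho=-m-\Omega\varkappa=(2\de+1)d-2\de e+de\varkappa .
\]
The recursion for the $u_j$ gives $u_2'=k(u_1-\rho)$ and
$u_3'=k\bigl(\rho^2-\rho u_1+\Omega(k-\rho')+u_2\bigr)$. As $u_2\ge\Omega k$,
\begin{equation}\label{init}
 Y_\de(0,\de)/k\ge(c_1-\rho)(c_2-\rho)+u_1(c_1+c_2-\rho)-de\,(2k-\rho').
\end{equation}

From $2(\de-1)\le e$ we get $\rho\le3(b^2-1)-5e+3.1\,de\le3(b^2-1)-\theta$, where
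$\theta=e+3e^2$. Hence $c_1-\rho\ge\frac54+\theta$ and $c_2-\rho\ge\frac{15}4+\theta$.
From $u_1(1)\ge-\frac5{24}$ and $k\ge\frac{27}{16}\de$ we get
$u_1\ge-\frac5{24}+\frac{27}{32}e$. Since $\frac83\le c_1\le5$, the first two terms in
\eqref{init} add up to at least
\[
 \bigl(\tfrac{25}{24}+\theta\bigr)\bigl(\tfrac{15}4+\theta\bigr)-\tfrac{25}{24}
 +\tfrac{27}{32}\bigl(\tfrac83+\tfrac{15}4\bigr)e\ \ge\ 2.8+10e+14e^2 .
\]
Next, $e\varkappa\le2\de$, and so
\[
 -\rho'=8\de^2+2\de+(2+2\de\varkappa)(e-d)-de\varkappa'\le10\de^2+8.3\,e .
\]
Together with $2k\le4\de^2$, this gives $de(2k-\rho')\le e(\frac54-e)(14+23e)$. Thus the
right-hand side of \eqref{init} is at least $2.8-8.5e+23e^3$, whose minimum for
$e\ge0$ exceeds $0.8$.
\end{proof}

\begin{proof}[Proof of $(d)$]
For $\de\le-1$ and $|b|<1$ we have $k>0$, $k'<0$ and $\Omega\ge0$. Put
$\bar U(t,\de)=U(-t,-\de)$ for $\de\ge1$. If $b\le-\frac12$, then Lemmas~\ref{minus}
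and \ref{mp}, applied to $\bar U_t$, give $\bar U_t>0$ for $\de>1$.

Let $b>-\frac12$. The function $m+u_1$ increases on $(-\infty,-1]$, and its value at
$-1$ is $-\frac1{12}(1-b)(2b^2+11b+11)<0$. So $u_2'=\Omega k'+(m+u_1)k<0$ there. The
same two lemmas, applied to $\bar U_{tt}$, give $\bar U_{tt}>0$ for $\de>1$.

On the line $\de=-1$ itself, $T'$ has no zeros by Lemma~\ref{minus}.
\end{proof}

\begin{proof}[Proof of $(e)$]
Since $\Pi>0$ for $\de\ge b$, we may assume $b\ge2$ and $1<\de<b$. Near $w=0$ we have
$\tau\sim v^{1/n}$, and $\tau=v^{1/2}+\frac34(1+\eps)v+\dots$ if $n=2$. So, as
$\xi\to-\infty$,
\[
 \varrho\sim\tfrac1n\cos(\pi/n)\,e^{\xi/n}\quad(n\ne2),\qquad
 \varrho\sim-\tfrac34(1+\eps)e^\xi\quad(n=2).
\]
By Lemma~\ref{rep} and monotone convergence, $f(0^+)=-\infty$ for $2\le b\le3$, and
$f(0^+)=+\infty$ for $b>3$. By \eqref{u12}, $f(h_0)$ has the sign of $\Pi(\de)$.

For $2\le b\le3$, Lemmas~\ref{chase} and \ref{two} show that $\varrho$ changes sign once.
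So $f$ has at most one zero in $(0,\infty)$. It has one in $(0,h_0)$ exactly when
$\Pi(\de)>0$, and this zero is a maximum of $T$. For $b>3$ and $\Pi(\de)<0$, the number
of zeros in $(0,h_0)$ is odd. Hence there is exactly one, and it is a minimum of $T$.

Finally let $3<b<4$ and $\de_0=\sqrt{(b^2+4)/5}$. Then
$\Pi(\de_0)=3b^2-6b+4-(5b-6)\de_0$ is negative, because
\[
 (5b-6)^2(b^2+4)-5(3b^2-6b+4)^2=4(b-1)(4-b)(5b^2-5b-4)>0 .
\]
So $\de_0<\de_+<b$, and \eqref{u12} gives $u_1(\de_+)=0>u_2(\de_+)$. Thus $T'$ takes
negative values for $\de=\de_+$, and also for nearby $\de$. For $\de>\de_+$ it is
positive near both ends of $(0,E_*)$. Hence it has two distinct zeros, and by $(b)$ it
has no others.
\end{proof}

\begin{obs}
Two questions remain open. First, when $T'$ is positive near both ends of the annulus,
we do not decide in general whether it has two zeros or none; \cite{MMV} contains a
conjectural diagram. Second, for $(D,F)\in(-1,0)\times(0,\frac32)$ a second center lies
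in $w<0$, and it obstructs the contour deformation used in Lemma~\ref{rep}. Chicone's
conjecture is not proved here for these parameters.
\end{obs}

\end{document}
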